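\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\iY}{\mathfrak Y}
\newcommand{\graph}{\mathbb G}
\newcommand{\CC}{\mathbf C}
\newcommand{\grad}{\nabla}
\newcommand{\pt}{\partial}
\newcommand{\da}{\downarrow}
\newcommand{\lb}{\lambda}
\newcommand{\head}[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stm}[1]{\head{#1}\itshape}{\par\medskip}
\newcommand{\done}{\ $\square$\par\medskip}

\begin{document}

\title{On the Neumann problem with a small parameter\\
and an arbitrary first integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann problem for $\ve^{-1}L_0+L_1$ in a bounded
domain of $\R^d$ as $\ve\da0$. Both operators are self-adjoint with
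bounded measurable coefficients, $L_0$ is degenerate, and $L_1$ is
strictly elliptic. Freidlin and Hu reduced this problem to one on a
tree when $L_0$ has a piecewise smooth first integral $H$ and
degenerates quadratically at the boundary of the region where $H$ is
constant. We prove the reduction for every $H\in W^{1,p}$, $p>d$,
with no condition on the critical points or on the order of
degeneration. It holds for the equation and for the diffusion
process, uniformly in the starting point. For $d\ge3$ it can fail
when $p=d$, and it can fail for two smooth first integrals. For
first integrals of Morse type we also find the exact order of the
error. Degeneration of order $\alpha\ge2$ contributes
$\ve^{1/\alpha}$, and in dimension $d\ge3$ a saddle at which the
tree branches contributes $\ve^{2/(d+2)}$.
\end{abstract}

\section{Introduction}

Fix a bounded domain $G\subset\R^d$, $d\ge2$, and two operators
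$$L_ku(x)=\frac12\grad\cdot(a^{(k)}(x)\grad u(x)),\qquad k=0,1,$$
where $a^{(0)}$ is non-negative and $a^{(1)}$ is uniformly positive
definite. We are interested in the limit as $\ve\da0$ of the
solution of
$$\Big(\frac1\ve L_0+L_1\Big)u^\ve=f\ \text{ in }G,\qquad
\frac{\pt u^\ve}{\pt\gamma^\ve}\Big|_{\pt G}=0, \eqno(1.1)$$
with $\gamma^\ve$ the co-normal, and of the corresponding reflected
diffusion $X^\ve_t$.

Suppose that $L_0$ has a first integral $H$, that is,
$a^{(0)}\grad H=0$. Then $X_t^\ve$ moves fast along the level sets
of $H$ and at unit speed across them. One expects its projection on
the space $\graph$ of connected components of level sets to converge
to a Markov process. For smooth $H$ with non-degenerate critical
points, $\graph$ is a finite graph, and results of this kind are due
to Freidlin and Wentzell \cite{FW} and Freidlin and Weber
\cite{FWeb}.

Freidlin and Hu \cite{FH} let $L_0$ be non-degenerate in a connected
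region $\cE$, on which $H$ is constant. The rest of $G$ consists of
finitely many smooth wells, each with one non-degenerate minimum of
$H$. They assume that the coefficients are piecewise smooth and that
the least eigenvalue of $a^{(0)}$ in $\cE$ is comparable to the
squared distance to the wells. Using barriers and a method of
Dolgopyat and Koralov \cite{DK}, they prove convergence from every
starting point to a diffusion on a star-shaped graph with delay at
the root. Freidlin, Koralov and Wentzell \cite{FKW} later treated,
under the same quadratic condition, a scalar $a^{(0)}$ that vanishes
outside finitely many pockets.

A second approach uses quadratic forms. The convergence of $u^\ve$
in $L^2$ follows from the monotone convergence theorem of Kato and
Simon \cite{Si}. Dirichlet forms were applied to averaging by Barret
and von Renesse \cite{BvR}, Barret and Raimond \cite{BR}, and Franke
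and Sheu \cite{FS}, and to sticky limits by Chen and Peng \cite{CP}.
These methods need little smoothness, but they work in $L^2$ and do
not by themselves control a prescribed starting point. Even the
regularity of the limiting form is a real difficulty, as \cite{BR}
points out. Rates of convergence for a related model with localized
large diffusion are studied in \cite{CaP}.

Here we prove convergence, uniformly in the starting point, for an
arbitrary first integral $H\in W^{1,p}(G)$, $p>d$, and in particular
for every Lipschitz one. The coefficients need only be measurable.
The sole hypothesis is that $L_0$ has no first integral independent
of $H$, and for problem (1.1) this hypothesis is also necessary. In
dimension $d\ge3$ we show that the exponent cannot be lowered to
$p=d$, and that one first integral cannot be replaced by two. In the
geometry of \cite{FH}, with saddle points allowed when $d\ge3$, we
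determine the exact order of the error.

Two observations take the place of the analysis near the vertices.
First, the gradient of a limiting solution can be cut off to a thin
layer $\{|H-h|<\delta\}$ and, after a small correction, is still a
gradient. This gives continuity on $\graph$, however complicated
$\graph$ is. Second, subtracting a first integral from $u^\ve$
produces no term of order $\ve^{-1}$, so Stampacchia's truncation
method \cite{St} applies uniformly in $\ve$. For the rate we use the
classical energy bound for truncations of solutions with $L^1$ data
(see \cite{B6}). The counterexample for $p=d$ uses conducting wires
of small capacity, a device familiar from homogenization (see
\cite{CS}).

Section 2 contains the assumptions and the statements. The theorems
are proved in Section 3, using lemmas whose proofs are collected in
Section 4.

\section{Main results}

Throughout, $G$ is a bounded connected Lipschitz domain and $[G]$ is
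its closure. The matrices $a^{(0)},a^{(1)}$ are symmetric, bounded
and measurable, with $a^{(0)}\ge0$ and $a^{(1)}\ge cI$. In
estimates, $c$ and $C$ denote positive constants independent of
$\ve\in(0,1]$. Put $W=W^{1,2}(G)$ and
$$\cD_k(u,\phi)=\frac12\int_Ga^{(k)}\grad u\cdot\grad\phi\,dx,\qquad
Q^\ve=\frac1\ve\cD_0+\cD_1,\qquad Q^\ve(\phi)=Q^\ve(\phi,\phi).$$
For $\lb\ge0$ and bounded $f$, let $u=R^\ve_\lb f\in W$ solve
$$Q^\ve(u,\phi)+\lb\int_Gu\phi\,dx=\int_Gf\phi\,dx
\quad\text{for all }\phi\in W. \eqno(2.1)$$
When $\lb=0$ we always require $f$ and $u$ to have mean zero. Thus
$u^\ve=-R_0^\ve f$ is the weak solution of (1.1).

For fixed $\ve$, the operator $R^\ve_\lb$ is bounded from $L^\infty$
to a H\"older space on $[G]$, and $(R^\ve_\lb)_{\lb>0}$ is the
resolvent of a Feller semigroup on $\CC([G])$ \cite{Ni}. The
corresponding process $X^\ve_t$ has continuous paths from every
starting point \cite{FT}.

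Let $H\in W\cap\CC([G])$. A \emph{level component} is a connected
component of a set $\{x\in[G]:H(x)=h\}$. Let $\graph$ be the space
of level components with the quotient topology, let
$\iY:[G]\to\graph$ be the projection, and let
$Y^\ve_t=\iY(X^\ve_t)$. The space $\graph$ is compact and metrizable
(Lemma 4.3). We identify $\CC(\graph)$ with the continuous functions
on $[G]$ that are constant on level components.

Consider the closed subspaces
$$V=\{u\in W:\ a^{(0)}\grad u=0\text{ a.e.}\},\qquad
V_H=\{u\in W:\ \grad u(x)\in\R\grad H(x)\text{ a.e.}\}.$$
We say that $H$ is \emph{the only first integral} of $L_0$ if
$$V=V_H. \eqno(2.2)$$
This certainly holds if
$$\ker a^{(0)}(x)=\R\grad H(x)\quad\text{for a.e. }x\in G. \eqno(2.3)$$
The operators of \cite{FH} satisfy (2.3). For a rougher example,
take any non-empty closed set $K\subset[G]$, possibly nowhere dense
and of positive volume, and put
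$$H(x)=\operatorname{dist}(x,K),\qquad
a^{(0)}=\omega\,(I-\grad H\otimes\grad H),$$
where $\omega$ is bounded, measurable and positive a.e.

Define $R^0_\lb$ by (2.1) with $V_H$ in place of $W$ and
$Q^0=\cD_1$ in place of $Q^\ve$, and put $u^0=-R^0_0f$. We shall see
in Lemma 4.4 that $R_\lb^0f\in\CC(\graph)$ for every bounded $f$.

\begin{stm}{Theorem 2.1.}
Let $H\in W^{1,p}(G)$, $p>d$, be the only first integral of $L_0$.
Then $(R^0_\lb)_{\lb>0}$ is the resolvent of a Feller process $Y_t$
on $\graph$ with continuous paths. For every $T>0$ and every bounded
continuous functional $F$ on $\CC_{[0,T]}(\graph)$,
$$\lim_{\ve\da0}\ \sup_{x\in[G]}
\big|\E_xF(Y^\ve_\bullet)-\E_{\iY(x)}F(Y_\bullet)\big|=0 .$$
\end{stm}

For the Neumann problem we measure the error by
$$\Delta(\ve)=\sup\Big\{\max_{[G]}|u^\ve-u^0|:\
\|f\|_\infty\le1,\ \int_Gf\,dx=0\Big\}.$$

\begin{stm}{Theorem 2.2.}
Let $H\in W^{1,p}(G)$, $p>d$. The following are equivalent:

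(a) $H$ is the only first integral of $L_0$;

(b) $u^\ve\to u^0$ in measure for every smooth $f$ of mean zero;

(c) $\Delta(\ve)\to0$ as $\ve\da0$.

If they hold, then for each $t>0$, in total variation norm,
$$\sup_{x\in[G]}\big\|\Prob_x(Y^\ve_t\in\cdot)-
\Prob_{\iY(x)}(Y_t\in\cdot)\big\|\le C_t\,\Delta(\ve). \eqno(2.4)$$
\end{stm}

Since the convergence is uniform, the solutions may equally be
normalized at a point, as in \cite{FH}. We check in Section 3 that,
under the assumptions of \cite{FH}, $Y_t$ is the process described
there.

The rate of convergence does depend on the geometry. For the next
theorem we assume the following.

(A1) $U\ne\emptyset$ is an open set with $[U]\subset G$ and $\CC^3$
boundary $\gamma$, and $\cE=G\setminus[U]$ is connected. The
function $H$ vanishes on $[\cE]$. Its restriction to $[U]$ is of
class $\CC^3$ and has no critical point on $\gamma$. Its critical
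points in $U$ are non-degenerate and lie on distinct level
components. If $d=2$, they are extrema.

(A2) The matrix $a^{(1)}$ is Lipschitz. In $U$ we have
$a^{(0)}\grad H=0$ and
$$c|\grad H|^2|\xi|^2\le a^{(0)}\xi\cdot\xi\le C|\grad H|^2|\xi|^2
\quad\text{for }\xi\perp\grad H.$$

(A3) With $\tau(x)=\operatorname{dist}(x,\gamma)$ and some
$\alpha\ge2$, we have $a^{(0)}\ge c\tau^\alpha I$ and
$a^{(0)}\grad\tau\cdot\grad\tau\le C\tau^\alpha$ in $\cE$.

A saddle $z$ with level component $K$ is called \emph{separating} if
$K\setminus\{z\}$ is disconnected. These are the saddles at which
the graph branches.

\begin{stm}{Theorem 2.3.}
Assume (A1)--(A3) and put
$$\rho=\begin{cases}\ve^{1/\alpha}&\text{if there is no separating saddle},\\
\ve^{\min\{1/\alpha,\ 2/(d+2)\}}&\text{otherwise}.\end{cases}$$
Then $c\rho\le\Delta(\ve)\le C\rho$ for all small $\ve$. The lower
bound is attained for a fixed smooth $f$.
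\end{stm}

In the setting of \cite{FH} the error is therefore exactly of order
$\sqrt\ve$, provided that the lower bound in (A2) holds near the
minima. If $a^{(0)}$ has a Lipschitz square root, as in \cite{FH},
then necessarily $\alpha\ge2$. We make no claim about the rate for
$\alpha<2$ or for saddles in the plane.

The last theorem shows that, for $d\ge3$, the hypotheses of Theorems
2.1 and 2.2 cannot be relaxed in either of the two natural ways.

\begin{stm}{Theorem 2.4.}
Let $d\ge3$, $G=\{|x|<3\}$ and $a^{(1)}=I$.

(a) There are $H\in W^{1,d}(G)\cap\CC([G])$ and $a^{(0)}$ satisfying
(2.3) such that, for some $x\in G$ and $\lb>0$,
$$\E_x\int_0^\infty e^{-\lb t}H(X^\ve_t)\,dt\not\to R^0_\lb H(x).$$
Moreover, for some continuous $f$, $u^\ve$ fails to converge to
$u^0$ at some point.

(b) There are $a^{(0)}$, $H_1$, $H_2$ and $f$ of class $\CC^\infty$,
with $\ker a^{(0)}=\operatorname{span}(\grad H_1,\grad H_2)$ a.e.,
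such that the $L^2$ limit of $u^\ve$ is neither continuous nor a.e.\
constant on the connected components of the level sets of
$(H_1,H_2)$.
\end{stm}

\section{Proofs of Theorems 2.1--2.4}

The large parameter disappears whenever one argument of the form is
a first integral:
$$Q^\ve(g,\phi)=\cD_1(g,\phi),\qquad g\in V,\ \phi\in W. \eqno(3.1)$$
Both $W$ and $V_H$ are stable under truncation. Testing (2.1) with
truncations shows that, for $\ve\ge0$ and $\lb>0$, the operator
$\lb R^\ve_\lb$ is a positive contraction of $L^\infty$ that fixes
the constants. For bounded $g\in V_H$, the function
$w=\lb R^0_\lb g-g$ satisfies
$$\cD_1(w,\phi)+\lb\int_Gw\phi\,dx=-\cD_1(g,\phi),\qquad\phi\in V_H.
\eqno(3.2)$$
Taking $\phi=w$, we see that $w$ stays bounded in $W$ and tends to
$0$ in $L^2$ as $\lb\to\infty$.

Let $\cA=V_H\cap W^{1,p}(G)\cap\CC(\graph)$. By Lemma 4.3, this
algebra is dense in $\CC(\graph)$. The main step is the following
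lemma.

\begin{stm}{Lemma 3.1.}
Under the assumptions of Theorem 2.1,
$\|R^\ve_\lb-R^0_\lb\|_{L^\infty\to L^\infty}\to0$ as $\ve\da0$, for
each $\lb\ge0$. Also, $\lb R^0_\lb g\to g$ uniformly as
$\lb\to\infty$, for each $g\in\CC(\graph)$.
\end{stm}

\head{Proof.} Let $\ve_n\ge0$, $\ve_n\to0$, $\|f_n\|_\infty\le1$,
and $f_n\to f$ weakly in $L^2$. Put $u_n=R^{\ve_n}_\lb f_n$ and
$u=R^0_\lb f$. We show that $u_n\to u$ uniformly. Since $\ve_n=0$ is
allowed, the first assertion then follows by weak compactness.

By Lemma 4.2, $u_n\to u$ in $L^2$. By Lemma 4.4, $u\in\CC(\graph)$.
Given $\delta>0$, choose $g\in\cA$ with $\|u-g\|_\infty\le\delta$.
Let $w=u_n-g-\delta$ and $\phi=(w-k)_+$, $k\ge0$. By (3.1),
$$c\int_G|\grad\phi|^2\le Q^{\ve_n}(\phi)=Q^{\ve_n}(u_n-g,\phi)
=\int_G(f_n-\lb u_n)\phi-\cD_1(g,\phi).$$
Here $|f_n-\lb u_n|\le2$ and $\grad g\in L^p$, so Lemma 4.1 applies
to $w$ with constants independent of $n$. Since $w_+\le|u_n-u|$, we
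have $\|w_+\|_1\to0$, and hence $\sup w_+\to0$. Thus
$\limsup_n\sup(u_n-u)\le2\delta$. The same argument applies to
$-u_n$, and $\delta$ is arbitrary.

For the second assertion it suffices to take $g\in\cA$. Apply (3.2)
to $\pm g$ with $\phi=(\pm w-k)_+$, $k\ge0$. The term containing
$\lb$ is non-negative and may be dropped. Lemma 4.1 then applies
with constants independent of $\lb$, and gives
$\|w\|_\infty\to0$.\done

\head{Proof of Theorem 2.1.} By Lemmas 3.1 and 4.4, $R^0_\lb$ is a
strongly continuous Markov resolvent on $\CC(\graph)$. By the
Hille--Yosida theorem it belongs to a Feller process $Y_t$.

We use the following consequence of \cite[Theorems 1.6.1 and
4.2.11]{EK}. Let $X^n$ and $Y$ be Feller processes on compact metric
spaces $E'$ and $E$, with resolvents $R^n_\lb$ and $R_\lb$, and let
$\pi:E'\to E$ be continuous. Suppose that
$\|R^n_1(g\circ\pi)-(R_1g)\circ\pi\|_\infty\to0$ for all
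$g\in\CC(E)$, and that $\pi(X^n_0)\to Y_0$ in law. Then
$\pi(X^n)\to Y$ in law in the Skorokhod space.

Hence, if $\ve_n\da0$ and $x_n\to x$, the law of $Y^{\ve_n}$ under
$\Prob_{x_n}$ converges to the law of $Y$ under $\Prob_{\iY(x)}$.
Continuous paths form a closed subset of the Skorokhod space, on
which its topology is the locally uniform one. So $Y$ has continuous
paths and the convergence holds in $\CC_{[0,T]}(\graph)$. The same
result with $X^n=Y$ shows that $\E_yF(Y_\bullet)$ is continuous in
$y$. Uniformity follows from the compactness of $[G]$.\done

Let us identify $Y_t$ in the setting of \cite{FH}. On an edge of
$\graph$ made of regular level surfaces $C(h)$, put
$$M(h)=\int_{C(h)}\frac{d\sigma}{|\grad H|},\qquad
\beta(h)=\int_{C(h)}\frac{a^{(1)}\grad H\cdot\grad H}{|\grad H|}\,d\sigma .$$
In \cite{FH} the edges are intervals $[m_k,0]$ joined at
$O=\iY(\cE)$. If $v$ is in the domain of the generator $A$ of $Y_t$,
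then $\cD_1(v,\phi)=-\int(Av)\phi$ for $\phi\in V_H$. Take $\phi$
Lipschitz on $\graph$ and use the coarea formula. This gives
$$Av=\frac{(\beta_kv')'}{2M_k}\ \text{ on the $k$th edge},\qquad
|\cE|\,Av(O)+\frac12\sum_k\beta_k(0)v'(k,0-)=0 .$$
So $A$ is a restriction of the generator in \cite{FH}. A Feller
generator is not properly contained in another one, so the two
coincide.

\head{Proof of Theorem 2.2.} Lemma 3.1 shows that (a) implies (c),
and (c) clearly implies (b).

Assume (b). By Lemma 4.2, the problems
$\cD_1(u,\phi)=-\int f\phi$ posed in $V$ and in $V_H$ have the same
solution for every smooth $f$ of mean zero. In each space these
solutions are dense among the elements of mean zero. Indeed, an
element that is $\cD_1$-orthogonal to all of them is $L^2$-orthogonal
to all such $f$, hence constant. Therefore $V=V_H$.

To prove (2.4), we work with complex functions of mean zero. Let
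$\Gamma$ consist of the rays $1+se^{\pm3\pi i/4}$, $s\ge0$. For
$z\in\Gamma$ and $\ve\ge0$ put
$R^\ve_z=R^\ve_0(I+zR^\ve_0)^{-1}$. By self-adjointness, its $L^2$
norm is at most $\sqrt2$. The operator $R_0^\ve$ is compact on
$L^\infty$, by the H\"older estimate if $\ve>0$ and by the proof of
Lemma 3.1 if $\ve=0$. By the Fredholm alternative, $R^\ve_z$
preserves $L^\infty$.

Let $\|f\|_\infty\le1$ and $u=R_z^\ve f=R_0^\ve(f-zu)$. Lemma 4.1,
applied to $\pm\operatorname{Re}u$ and $\pm\operatorname{Im}u$,
gives $\|u\|_\infty\le C+C(1+|z|\|u\|_\infty)^{1-\kappa}$. Hence
$\|u\|_\infty\le C|z|^{1/\kappa}$. The identity
$$R^\ve_z-R^0_z=(I-zR^\ve_z)(R^\ve_0-R^0_0)(I-zR^0_z)$$
now bounds the $L^\infty$ norm of its left side by
$C|z|^{2+2/\kappa}\Delta(\ve)$. For $g\in\CC(\graph)$ of mean zero,
the spectral theorem gives
$$\E_xg(Y^\ve_t)-\E_{\iY(x)}g(Y_t)
=\frac1{2\pi i}\int_\Gamma e^{tz}(R^\ve_z-R^0_z)g(x)\,dz .$$
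This proves (2.4).\done

\head{Proof of Theorem 2.3.} The assumptions imply (2.3), and
$\graph$ is a finite tree. Put $w=u^\ve-u^0$. By (3.1),
$$Q^\ve(w,\phi)=-\int_Gf\phi\,dx-\cD_1(u^0,\phi),\qquad\phi\in W,
\eqno(3.3)$$
and the right side vanishes for $\phi\in V$.

\emph{Upper bound.} Let $\|f\|_\infty\le1$, and write $u^0=v(H)$ on
an edge. The surface $C(h)$ encloses a domain $\Omega(h)$, which
lies in $U$ because $\R^d\setminus U$ is connected. Test the
equation for $u^0$ with functions of $H$ on the edge, extended by
constants on both sides. Together with the divergence theorem, this
gives
$$\tfrac12\beta(h)v'(h)=\pm\int_{\Omega(h)}f\,dx,\qquad
\beta(h)=\pm\int_{\Omega(h)}\grad\cdot(a^{(1)}\grad H)\,dx .$$
Hence $|(\beta v')'|+|\beta'|\le CM$. Near an extremum with value
$h_0$, put $r=|h-h_0|^{1/2}$. There $|\grad H|\asymp r$,
$\beta\asymp|\Omega|\asymp r^d$ and $M\asymp r^{d-2}$. Away from the
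extrema, $\beta\ge c$ and $M\le C$; at a saddle the last bound uses
$d\ge3$. In all cases,
$$|v'|+|\grad H|^2|v''|\le C .$$

Integrate by parts in (3.3) over the preimage of each edge. For
$\phi\in W\cap\CC([G])$ we obtain
$$Q^\ve(w,\phi)=\int\phi\,d\mu,\qquad|\mu|\le C\nu,$$
where $\nu$ is Lebesgue measure on $G$ plus the measure
$|\grad H|\,d\sigma$ on $\gamma$ and on the level components of the
saddles. The signed measure $\mu$ annihilates $\cA$, so its image
under $\iY$ is zero. By the coarea formula, when we integrate
against $\mu$ we may subtract a separate constant on each level
component.

Let $\psi$ be bounded, of mean zero, with $\|\psi\|_1\le1$, and let
$g=R^\ve_0\psi$. Then $\int\psi w=Q^\ve(w,g)=\int g\,d\mu$. We use
the measures $m_x$ introduced before Lemma 4.6. For each
$y\in\graph$ other than an extremum, choose a point $x_y$ at which
$|\grad H|$ is largest on $\iY^{-1}(y)\cap[U]$. Let $c_y$ be a
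median of $g$ with respect to $m_{x_y}$. Lemmas 4.5 and 4.6 give
$$\int|g-c_{\iY(x)}|\,dm_x\le C\big(\rho+\sqrt\ve\,|\grad H(x)|^{1-d}\big),
\qquad\int_\cE|g-c_O|\,dx\le C\rho .$$
On the support of $m_x$, the size of $\grad H$ changes by at most a
bounded factor. Integrating the first inequality in $x$ and using
Fubini's theorem on each level surface, we get
$$\Big|\int g\,d\mu\Big|\le C\rho+C\sqrt\ve\int_{[U]}|\grad H|^{1-d}d\nu
\le C\rho .$$
The last integral is finite because $|\grad H|$ is comparable to the
distance to the critical points. Taking the supremum over $\psi$
gives $\|w\|_\infty\le C\rho$.

\emph{Lower bound.} We have $Q^\ve(w,u^0)=0$, so
$Q^\ve(w)=-\int fw\le\|f\|_1\|w\|_\infty$. By (3.3) and the
Cauchy--Schwarz inequality,
$$\|f\|_1\|w\|_\infty\ge\frac1{Q^\ve(\phi)}\qquad\text{whenever }
\int_Gf\phi\,dx=1,\quad\cD_1(u^0,\phi)=0. \eqno(3.4)$$

Let $\rho_1=\ve^{1/\alpha}$. Take a smooth $f$ of mean zero that
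vanishes near $\gamma$ and has $\int_Uf=1$. Put $\phi=1$ in $U$ and
$\phi=(1-\tau/\rho_1)_+$ in $\cE$. Since $u^0$ is constant in $\cE$,
(3.4) applies for small $\ve$. By (A3), $Q^\ve(\phi)\le C/\rho_1$.

Now let $z$ be a separating saddle and $\rho_2=\ve^{2/(d+2)}$. The
punctured level cone at $z$ is disconnected, so the index is $1$ or
$d-1$. In Morse coordinates $(x_1,x')\in\R\times\R^{d-1}$,
$$s:=\pm(H-H(z))=|x'|^2-x_1^2. \eqno(3.5)$$
The level component of $z$ is a union of two closed hypersurfaces
$K_\pm$ that meet only at $z$. By the Jordan--Brouwer theorem, the
cones $\{\pm x_1>|x'|\}$ lie in components $D_\pm$ of its complement
which differ from each other and from the component on the side
$s>0$.

Take a smooth $f$ supported in $D_+\cup D_-$ with
$\int_{D_\pm}f=\pm1$. Testing the equation for $u^0$ with
$(u^0-u^0(z))\mathbf1_{G\setminus(D_+\cup D_-)}\in V$ shows that
$u^0$ is constant outside $D_+\cup D_-$. The layer $\{0<s<\rho_2\}$
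adjacent to $K_+\cup K_-$ has volume at most $C\rho_2$. The plane
$x_1=0$ of the chart cuts it into two parts; let $N_+$ be the part
along $K_+$. Put
$$\phi=1\ \text{ on }D_+,\qquad
\phi=(1-s/\rho_2)\Theta\ \text{ on }N_+,\qquad
\phi=0\ \text{ elsewhere},$$
where $\Theta=\min\{1,2x_1/|x'|\}$ in the chart and $\Theta=1$
outside it. On $N_+$ we have $|\grad\Theta|\le C/|x|$, and
$\grad\Theta=0$ unless $|x|\le C\sqrt{\rho_2}$. Thus $\phi\in W$,
and by (A2),
$$Q^\ve(\phi)\le C\big(\rho_2^{-1}+\rho_2^{(d-2)/2}
+\ve^{-1}\rho_2^{d/2}\big)\le C/\rho_2 .$$
Again (3.4) applies.\done

\head{Proof of Theorem 2.4.} (a) Start from $H^{(0)}=x_1$ and apply
Lemma 4.7 repeatedly. At step $j$ it produces $H^{(j)}$, $a_j$,
$\ve_j$ and $T_j'\subset T_j$. We choose its parameter
$\eta_j\le2^{-j}$ so small that $T_j\subset T'_{j-1}$ for $j\ge2$.

The functions $H^{(j)}$ converge uniformly and in $W^{1,d}$ to a
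function $H$, which equals $H^{(j)}$ outside $T_{j+1}$. Let
$a^{(0)}=a_j$ on $T_j\setminus T_{j+1}$ and
$a^{(0)}=I-e_1\otimes e_1$ outside $T_1$. The sets $T_j$ shrink to a
segment, so (2.3) holds. For fixed $\lb\ge0$ and bounded $f$, the
energy of $R_\lb^\ve f$ is bounded in $\ve$, and so is its supremum
by Lemma 4.1. Hence Lemma 4.7(iii) gives
$$R^{\ve_j}_\lb f(0)-R^{\ve_j}_\lb f(e_1)\to0 . \eqno(3.6)$$

On $G\cap\{x_2<-1\}$ we have $H=x_1$, so there $\lb R^0_\lb H$
depends on $x_1$ alone. By (3.2) it converges to $x_1$ weakly in
$W^{1,2}$ as $\lb\to\infty$, hence uniformly for $0\le x_1\le1$. The
function $H$ is constant on the discs $\{x_1=0\}$ and $\{x_1=1\}$.
By Lemma 4.4, so is $R^0_\lb H$. Therefore
$R^0_\lb H(0)\ne R^0_\lb H(e_1)$ for large $\lb$, and by (3.6)
$R_\lb^\ve H$ fails to converge to $R^0_\lb H$ at $0$ or at $e_1$.

For (1.1), take $f=\lb R^0_\lb H-H$. Then $u^0-R^0_\lb H$ is
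constant, and we apply (3.6) to $R_0^{\ve_j}f$.

(b) Let $\chi(s)=e^{-1/s}$ for $s>0$ and $\chi(s)=0$ for $s\le0$.
Put $H_1=\chi(|x'|^2-x_1^2)$, $H_2=x_1H_1$, and
$$a^{(0)}\xi\cdot\xi=|x'|^2|\xi'|^2-(x'\cdot\xi')^2
+\chi(x_1^2-|x'|^2)|\xi|^2 .$$
Where $|x'|>|x_1|$, both the kernel and the span of the gradients
are spanned by $e_1$ and $(0,x')$. In the cones $\{\pm x_1>|x'|\}$
both are zero.

Every element of $V$ is constant on each cone. The two constants
differ for $\max\{-1,\min\{1,x_1/|x'|\}\}$, which belongs to $V$
because $d\ge3$. By the density argument in the proof of Theorem
2.2, they also differ for the limit of $u^\ve$ with some smooth $f$.
But the closed double cone is a connected level set of
$(H_1,H_2)$.\done

\section{Auxiliary results needed in the proofs}

The first two lemmas are versions of known facts \cite{St,Si}. We
include the proofs because uniformity in $\ve$ matters.

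\begin{stm}{Lemma 4.1.}
Let $p>d$, $w\in W$ and $\|F\|_p\le B$. Suppose that, for every
$k\ge0$, the function $\phi=(w-k)_+$ satisfies
$\int|\grad\phi|^2\le\int(F|\grad\phi|+B\phi)$. Then
$$\operatorname*{ess\,sup}w\le
C\big(\|w_+\|_1+B^{1-\kappa}\|w_+\|_1^\kappa\big),$$
where $C$ and $\kappa\in(0,1)$ depend only on $G$ and $p$.
\end{stm}

\head{Proof.} Let $k\ge k_0=2\|w_+\|_1/|G|$. The set $E_k=\{w>k\}$
has volume at most $|G|/2$. The Sobolev--Poincar\'e inequality in
$W^{1,1}$ and H\"older's inequality give
$$y(k):=\|\phi\|_1\le C|E_k|^{1/d+1/2}\|\grad\phi\|_2 .$$
The hypothesis then yields $\|\grad\phi\|_2\le CB|E_k|^{1/2-1/p}$.
Since $y'=-|E_k|$ a.e., we get $y\le CB(-y')^{1+\theta}$ with
$\theta=1/d-1/p$. Put $\kappa=\theta/(1+\theta)$. Then
$-(y^\kappa)'\ge cB^{\kappa-1}$ as long as $y>0$. So $y$ vanishes at
$k_0+CB^{1-\kappa}y(k_0)^\kappa$.\done

\begin{stm}{Lemma 4.2.}
Let $\ve_n\da0$ and $f_n\to f$ weakly in $L^2$. Then
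$R^{\ve_n}_\lb f_n$ converges in $L^2$ to the solution of (2.1) with
$V$ in place of $W$ and $\cD_1$ in place of $Q^\ve$. Also
$R_\lb^0f_n\to R_\lb^0f$ in $L^2$.
\end{stm}

\head{Proof.} The functions $u_n=R^{\ve_n}_\lb f_n$ are bounded in
$W$, and $\cD_0(u_n,u_n)\le C\ve_n$. So every weak limit point lies
in $V$. By (3.1) it solves the stated problem, whose solution is
unique. Both assertions now follow from the compactness of the
embedding $W\subset L^2$.\done

In the next two lemmas $H$ is any function in $W\cap\CC([G])$.

\begin{stm}{Lemma 4.3.}
The space $\graph$ is compact and metrizable. If $H\in W^{1,p}$,
$p\ge2$, then $\cA$ is dense in $\CC(\graph)$.
\end{stm}

\head{Proof.} Let $K$ be a level component at level $h$. Let
$N_\delta$ be the component of $\{x\in[G]:|H-h|<\delta\}$ containing
$K$. It is relatively open, since $[G]$ is locally connected. The
compact connected sets $[N_\delta]$ decrease to a connected subset
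of $\{H=h\}$, which must be $K$. So a given point $x\notin K$ lies
outside some $N_\delta$.

The function $(\delta/2-|H-h|)_+\mathbf1_{N_\delta}$ is constant on
level components, and near each point it is a Lipschitz function of
$H$. It therefore belongs to $\cA$, and it separates $K$ from $x$.
Thus $\graph$ is a Hausdorff continuous image of a compact metric
space, hence compact and metrizable. The Stone--Weierstrass theorem
gives the density.\done

\begin{stm}{Lemma 4.4.}
For $\lb\ge0$ and bounded $f$, we have $R^0_\lb f\in\CC(\graph)$.
\end{stm}

\head{Proof.} Put $u=R^0_\lb f$. Then $\cD_1(u,\phi)=\int F\phi$ for
$\phi\in V_H$, where $F=f-\lb u$ is bounded.

Let $Z\subset L^2(G;\R^d)$ be the closed space of curl-free fields.
Let $\Pi$ be the orthogonal projection of $L^2(G;\R^d)$ onto the
complement of the closed subspace $\grad W\subset Z$. We first check
that $\Pi Z$ is finite-dimensional. Cover $[G]$ by finitely many
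open sets whose intersections $G_i$ with $G$ are simply connected
Lipschitz domains, and take a subordinate partition of unity
$\theta_i$. A field $\omega\in Z$ equals $\grad u_i$ on $G_i$, with
$u_i$ of mean zero, and
$\omega=\grad\sum\theta_iu_i-\sum u_i\grad\theta_i$. By Rellich's
theorem, $\Pi|_Z$ is a compact projection, so it has finite rank.

For $\chi\in\CC^1(\R)$ put $\omega_\chi=\chi(H)\grad u$. In the
sense of distributions,
$$\pt_i(\chi(H)\pt_ju)-\pt_j(\chi(H)\pt_iu)
=\chi'(H)(\pt_iH\,\pt_ju-\pt_jH\,\pt_iu)=0,$$
because $u\in V_H$. Thus $\omega_\chi\in Z$.

Fix a level $h$. Choose $\chi_1,\dots,\chi_l$, vanishing near $h$,
such that the fields $\Pi\omega_{\chi_j}$ form a basis of
$\{\Pi\omega_\chi:\chi=0\text{ near }h\}$. Let $0\le\zeta_n\le1$ be
smooth, equal to $1$ near $h$, and supported in $(h-1/n,h+1/n)$.
Almost everywhere on $\{H=h\}$ we have $\grad H=0$, and hence
$\grad u=0$. Therefore $\omega_{\zeta_n}\to0$ in $L^2$. Since
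$\Pi\grad u=0$,
$$\Pi\omega_{\zeta_n}=\Pi\omega_{\zeta_n-1}
=\sum_jc_{nj}\Pi\omega_{\chi_j},\qquad c_{nj}\to0 .$$
Put
$$\eta_n=\sum_j|c_{nj}|\max_{[G]}|\chi_j(H)|,\qquad
\psi_n=\zeta_n-\sum_jc_{nj}\chi_j+\eta_n .$$
For large $n$ we have $0\le\psi_n(H)\le2$, and $\psi_n=1+\eta_n$
near $h$. Moreover $\Pi\omega_{\psi_n}=0$. So
$\psi_n(H)\grad u=\grad w_n$, where $w_n\in V_H$ has mean zero, and
$w_n\to0$ in $W$.

For $\phi=(\pm w_n-k)_+\in V_H$, the inequality
$\psi_n^2\le2\psi_n$ gives
$$\cD_1(\phi,\phi)
=\frac12\int_{\{\pm w_n>k\}}\psi_n(H)^2a^{(1)}\grad u\cdot\grad u
\le\pm2\cD_1(u,\phi)\le2\|F\|_\infty\int_G\phi .$$
By Lemma 4.1, $\|w_n\|_\infty\to0$.

Let $K$ be a level component at level $h$. Take $N_\delta$ as in
Lemma 4.3, with $\delta$ so small that $\psi_n(H)=1+\eta_n$ on
$N_\delta$. The set $N_\delta\cap G$ is connected, because every
point of $[G]$ has arbitrarily small neighborhoods whose
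intersection with $G$ is connected. So $w_n-(1+\eta_n)u$ is constant
on it, and the essential oscillation of $u$ over $N_\delta$ is at
most $2\|w_n\|_\infty$. Thus every level component has neighborhoods
on which the essential oscillation of $u$ is arbitrarily small. This
means that $u$ has a version in $\CC(\graph)$.\done

We turn to the lemmas used for Theorem 2.3. Fix $q=6d/(3d-1)>2$. For
probability measures $m,m'$ on $[G]$, let $\Lambda(m,m')$ be the
least constant such that
$$\Big(\iint|\phi(x)-\phi(y)|^q\,m(dx)\,m'(dy)\Big)^{2/q}
\le\Lambda(m,m')\,Q^\ve(\phi),\qquad\phi\in W\cap\CC([G]).$$
By Minkowski's inequality, $\sqrt\Lambda$ satisfies the triangle
inequality. Writing $m\phi=\int\phi\,dm$, we also have
$$\Lambda(m,m')\le3\Big(\Lambda(m,m)+\Lambda(m',m')
+\sup_\phi\frac{|m\phi-m'\phi|^2}{Q^\ve(\phi)}\Big). \eqno(4.1)$$

\begin{stm}{Lemma 4.5.}
Let $g=R^\ve_0\psi$ with $\|\psi\|_1\le1$, and let $b$ be a median
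of $g$ with respect to $m'$. Then
$\int|g-b|\,dm\le C\Lambda(m,m')$.
\end{stm}

\head{Proof.} For $\phi=\min\{(g-b)_+,s\}$, $s>0$, we have
$Q^\ve(\phi)=Q^\ve(g,\phi)=\int\psi\phi\le s$. The function $\phi$
vanishes on a set of $m'$-measure at least $1/2$. Hence
$s^2\big(\frac12m\{g\ge b+s\}\big)^{2/q}\le\Lambda s$. The same
applies to $-g$, so
$m\{|g-b|\ge s\}\le\min\{1,4(\Lambda/s)^{q/2}\}$. Integrate in
$s$.\done

Assume (A1)--(A3). For a non-critical point $x\in[U]$, let
$r(x)=|\grad H(x)|$. Let $m_x$ be the normalized area on the patch
of the level surface of $H|_{[U]}$ through $x$ that lies in the ball
$B(x,\delta_0r(x))$. The constant $\delta_0$ is so small that the
level surfaces are nearly parallel graphs in $B(x,4\delta_0r(x))$.
This is possible because the second derivatives of $H$ are bounded.
Let $m_\cE$ be the normalized volume on $\cE$.

\begin{stm}{Lemma 4.6.}
If $x,\bar x\in[U]$, $\iY(x)=\iY(\bar x)$ and $0<r(x)\le r(\bar x)$,
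then
$$\Lambda(m_x,m_{\bar x})\le C\big(\rho+\sqrt\ve\,r(x)^{1-d}\big).$$
If $x\in\gamma$, then $\Lambda(m_\cE,m_x)\le C\rho$.
\end{stm}

\head{Proof.} \emph{One patch.} Put $r=r(x)$ and
$\ell=\min\{r,\sqrt\ve\}$. Straighten the level surfaces near $x$.
Take a box in $[U]$ of tangential size comparable to $r$ and
thickness comparable to $\ell$, with the patch in its base. By (A2),
the energy density in the box is at least
$c(|\grad\phi|^2+\ve^{-1}r^2|\grad_T\phi|^2)$, where $\grad_T$ is
the gradient along level surfaces. If $\Phi$ denotes $\phi$ rescaled
to the unit box, it follows that
$Q^\ve(\phi)\ge cr^{d-1}\ell^{-1}\int|\grad\Phi|^2$. The trace and
Poincar\'e inequalities in the unit box give
$$\Lambda(m_x,m_x)\le C\sqrt\ve\,r^{1-d}. \eqno(4.2)$$
Two patches on the same level with centers at distance at most
$\delta_0r/2$ overlap in a fixed fraction of their areas. So the
bound (4.2) also holds for such a pair, which we call a \emph{step}.

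\emph{Chains of patches.} Near an extremum, any two points of a
level component are joined by boundedly many steps with comparable
$r$.

Near a saddle write $H=h_0+|\xi|^2-|\eta|^2$. We can move away from
the saddle along a level surface by increasing $|\xi|^2$ and
$|\eta|^2$ by the same amount. Each doubling of $r$ takes boundedly
many steps, so the values of $\sqrt\Lambda$ are dominated by a
geometric series. Thus $x$ is joined to a point outside a fixed
Morse ball with $\Lambda\le C\sqrt\ve\,r(x)^{1-d}$.

Now remove the Morse ball from the level component of the saddle.
What remains has one piece if the saddle is not separating, and two
pieces if it is. Outside the ball, the neighboring levels are
uniformly diffeomorphic to these pieces. Within one piece, any two
points are joined by boundedly many steps with $r\ge c$. By
compactness, the same is true on the level surfaces that stay away
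from the critical points. It remains to join the two pieces at a
separating saddle, and to treat $\cE$.

\emph{A separating saddle.} Use the coordinates (3.5). The two
pieces belong to the same level component only when $s\ge0$. Let
$\Phi(x_1,s)$ be the mean of $\phi(x_1,\sqrt{s+x_1^2}\,\vartheta)$
over $\vartheta\in S^{d-2}$. Let $J_\pm(s)$ be the mean of $\Phi$
over $b\le\pm x_1\le2b$, with $b>0$ small and fixed. These are
integrals of $\phi$ against probability measures of bounded density
on the two pieces. Such a measure is dominated by a bounded sum of
patch measures on its piece. By (4.1), it suffices to prove
$$|J_+(s)-J_-(s)|^2\le C\rho\,Q^\ve(\phi). \eqno(4.3)$$

The volume element is comparable to
$(s+x_1^2)^{(d-3)/2}dx_1\,ds\,d\vartheta$. The $x_1$-lines lie in
level surfaces, and $|\grad H|^2\asymp s+x_1^2$. Hence, on a fixed
interval $0<s<s_0$,
$$\int|J_\pm'|^2ds\le CQ^\ve(\phi),\qquad
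\iint(s+x_1^2)^{(d-1)/2}|\pt_{x_1}\Phi|^2dx_1ds\le C\ve Q^\ve(\phi).$$
Since $d\ge3$, we have
$\int_\R(s+x_1^2)^{-(d-1)/2}dx_1=Cs^{(2-d)/2}$. The Cauchy--Schwarz
inequality then gives
$$\int s^{(d-2)/2}|J_+-J_-|^2ds\le C\ve Q^\ve(\phi).$$
Compare $J_+-J_-$ at $s$ with its mean over $(s+\rho,s+2\rho)$. The
left side of (4.3) is at most $C(\rho+\ve\rho^{-d/2})Q^\ve(\phi)$.
As $\rho\ge\ve^{2/(d+2)}$, this proves (4.3).

\emph{The region $\cE$.} Let $\rho_1=\ve^{1/\alpha}$, fix a small
$\tau_0$, and let $\bar\phi$ be the mean of $\phi$ over the
connected Lipschitz domain $\cE'=\cE\cap\{\tau>\tau_0\}$. By (A3),
$\|\phi-\bar\phi\|^2_{W^{1,2}(\cE')}\le C\ve Q^\ve(\phi)$. The trace
inequality and integration along the normals to $\gamma$ give, for
$0\le s\le\tau_0$,
$$\int_{[\cE]\cap\{\tau=s\}}|\phi-\bar\phi|^2d\sigma\le
C\Big(\ve+\int_s^{\tau_0}\frac{dt}{1+(t/\rho_1)^\alpha}\Big)Q^\ve(\phi).$$
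Taking $s=0$, we get $|m_x\phi-\bar\phi|^2\le C\rho_1Q^\ve(\phi)$
for $x\in\gamma$. Integrating in $s$ and using
$1+(t/\rho_1)^\alpha\ge(t/\rho_1)^{3/2}$, we get
$\|\phi-\bar\phi\|^2_{L^2(\cE)}\le C\rho_1^{3/2}Q^\ve(\phi)$.

Sobolev's inequality gives
$\|\phi-\bar\phi\|^2_{2d/(d-1)}\le CQ^\ve(\phi)$. Interpolation with
weights $2/3$ and $1/3$ yields
$\|\phi-\bar\phi\|^2_{L^q(\cE)}\le C\rho_1Q^\ve(\phi)$. With (4.1)
and (4.2), this proves the second assertion. By the triangle
inequality, it also proves the first one for
$x,\bar x\in\gamma$.\done

The last lemma provides one step of the construction in Theorem
2.4(a). It places a chain of conductors along a segment so that each
conductor is tied much more strongly to the next one than to
anything else. The cost of adapting $H$ to the chain is small in
$W^{1,d}$.

\begin{stm}{Lemma 4.7.}
Let $d\ge3$, $G=\{|x|<3\}$ and $0<\eta\le1/2$. Let $H$ be Lipschitz,
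with $H=0$ on $\{x_1=0\}$ and $H=1$ on $\{x_1=1\}$. There exist a
number $\ve\in(0,\eta)$, open neighborhoods $T'\subset T$ of the
segment $[0,e_1]$ lying within distance $\eta$ of it, a Lipschitz
function $\widetilde H$, and a measurable symmetric matrix
$\widetilde a$ on $T$, with the following properties.

(i) $\widetilde H=H$ outside $T$ and on the two hyperplanes, and
$\|\widetilde H-H\|_\infty+\|\grad(\widetilde H-H)\|_d\le\eta$.

(ii) $0\le\widetilde a\le I$ and
$\ker\widetilde a=\R\grad\widetilde H$ a.e.\ in $T$.

(iii) Let $0\le a\le I$ be measurable and equal to $\widetilde a$ on
$T\setminus T'$, and put $A=I+a/\ve$. If $u\in W^{1,2}(T)$ and
$$\grad\cdot(A\grad u)=F\ \text{ in }T,\qquad|u|\le1,\quad|F|\le1,\quad
\int_TA\grad u\cdot\grad u\le1, \eqno(4.4)$$
then $|u(0)-u(e_1)|\le\eta$.
\end{stm}

\head{Proof.} \emph{The conductors.} Let $N$ be large and
$n=\lceil N^{3/5}\rceil$. Define two interlocking combs
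\begin{align*}
E^-&=\Big([-3,-2]\times[0,1]\ \cup\ \bigcup_{i=0}^{n-1}
[-2,1]\times\big[\tfrac{4i}{4n},\tfrac{4i+1}{4n}\big]\Big)\times[0,1]^{d-2},\\
E^+&=\Big([2,3]\times[0,1]\ \cup\ \bigcup_{i=0}^{n-1}
[-1,2]\times\big[\tfrac{4i+2}{4n},\tfrac{4i+3}{4n}\big]\Big)\times[0,1]^{d-2}.
\end{align*}
Their distance is $1/(4n)$. Put $z_j=je_1/N$. Let $r_j=2^{j-2N}$ for
$0<j<N$, let $r_0=r_N=0$, and let $B_j=z_j+r_j[-3,3]^d$. The sets
$$K_j=(z_j+r_jE^+)\cup[z_j+3r_je_1,\ z_{j+1}-3r_{j+1}e_1]
\cup(z_{j+1}+r_{j+1}E^-),\qquad0\le j<N,$$
are compact, connected and disjoint, with $0\in K_0$ and
$e_1\in K_{N-1}$. Let $T$ be the $2/N$-neighborhood of $[0,e_1]$.

\emph{The function $\widetilde H$.} Put
$d_j=\operatorname{dist}(\cdot,K_j)$ and
$d_j^*=\min\{1/N,\min_{i\ne j}d_i\}$. Let
$\theta_j=\Psi(d_j/(d_j+d_j^*))$, where $0\le\Psi\le1$ is Lipschitz,
equal to $1$ on $[0,1/4]$ and to $0$ on $[1/3,1]$. Then $\theta_j=1$
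near $K_j$. On the support of $\theta_j$ we have $d_j\le d_j^*/2$,
so the supports are disjoint. Set
$$\widetilde H=H+\sum_j\theta_j\,(h_j-H),$$
where $h_j=H(z_j)$ for $j<N-1$ and $h_{N-1}=1$. This function is
constant near each $K_j$. It equals $H$ outside $T$ and on the two
hyperplanes.

On the support of $\theta_j$ we have $|h_j-H|\le C_H/N$ and
$|\grad\theta_j|\le C/(d_j+d_j^*)$. In the ball $B(z_i,6dr_i)$,
$0<i<N$, we have $d_j+d_j^*\ge cr_i/n$. For $x$ outside these balls,
put $s=\min\{1/N,\min_{0<i<N}|x-z_i|\}$. The ball $B(x,cs)$ avoids
the cubes $B_1,\dots,B_{N-1}$, so it meets at most one conductor,
and $d_j+d_j^*\ge cs$. Since $\log(1/r_i)\le2N$, integration gives
$$\int_G|\grad(\widetilde H-H)|^d\le C_HN^{1-d}(n^d+N)
\le C_H\big(N^{1-2d/5}+N^{2-d}\big).$$
This tends to zero because $d\ge3$. So (i) holds for large $N$.

\emph{The matrix $\widetilde a$.} For $0<j<N$ there is a Lipschitz
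function $0\le\xi_j\le1$, compactly supported in $T$, which equals
$1$ near $[0,z_j]\cup B_1\cup\dots\cup B_j$, vanishes near $K_l$ for
$l>j$, and satisfies
$$\|\xi_j\|_{W^{1,2}}^2\le Cr_j^{d-2}. \eqno(4.5)$$
Indeed, take the maximum of standard cut-off functions of the cubes
and a cut-off function of the segment. The cubes contribute at most
$C\sum_{i\le j}r_i^{d-2}\le Cr_j^{d-2}$, and a segment has zero
capacity for $d\ge3$.

Choose disjoint connected open neighborhoods $\widetilde K_j$ of
$K_j$ so thin that $\widetilde H$ is constant on each of them, and
$\xi_j$ is constant on $\widetilde K_l$ for $l\ne j$. Let $P(x)$ be
the orthogonal projection onto $(\grad\widetilde H(x))^\perp$. Put
$\widetilde a=I$ on $\bigcup\widetilde K_j$ and $\widetilde a=\ve P$
on the rest of $T$. Then (ii) holds.

\emph{The choice of $\ve$.} Take any sequence $\ve\da0$ and any
solutions of (4.4) with $a=\widetilde a$. Along a subsequence they
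converge weakly in $W^{1,2}(T)$ to a function $u$, which equals a
constant $c_j$ on each $\widetilde K_j$. Their Laplacians in
$\widetilde K_j$ are bounded, so their values at $0$ and $e_1$
converge to $c_0$ and $c_{N-1}$. For some $F$ with $|F|\le1$,
$$\int_T(I+P)\grad u\cdot\grad\phi=-\int_TF\phi$$
for all $\phi\in W_0^{1,2}(T)$ that are constant on each
$\widetilde K_l$.

Let $u_s$ be $u-c_j$ truncated at the levels $\pm s$. The test
function $\phi=\xi_j^2u_s$ is admissible, and it gives
$$\int\xi_j^2|\grad u_s|^2\le
Cs\big(\|\xi_j\grad u\|_2\|\grad\xi_j\|_2+\|\xi_j\|_2^2\big).$$
For $s=2$ there is no truncation, so
$\|\xi_j\grad u\|_2\le C\|\xi_j\|_{W^{1,2}}$. By (4.5),
$$\int_{B_j}|\grad u_s|^2\le Cs\,r_j^{d-2}\qquad\text{for every }s\ge0.$$
Now take $s=|c_{j-1}-c_j|$. The function $u_s$ changes by $s$ across
each of $n$ gaps of width $r_j/(4n)$ and area $2r_j^{d-1}$. So the
left side is at least $n^2s^2r_j^{d-2}$, and $s\le Cn^{-2}$. Summing
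over $j$,
$$|c_0-c_{N-1}|\le CNn^{-2}\le CN^{-1/5},$$
with $C$ depending only on $d$. Fix $N$ so large that this is less
than $\eta/2$, that $2/N<\eta$, and that (i) holds. We can then fix
$\ve<\eta$ such that (4.4) with $a=\widetilde a$ implies
$|u(0)-u(e_1)|\le\eta/2$.

\emph{The choice of $T'$.} Suppose that no $T'$ satisfies (iii).
Then there are $a_i\to\widetilde a$ a.e.\ and solutions $u_i$ of
(4.4) with $|u_i(0)-u_i(e_1)|>\eta$. Since $\ve$ is now fixed, these
equations are uniformly elliptic. By De Giorgi's H\"older estimate,
a subsequence converges locally uniformly and weakly in
$W^{1,2}(T)$. Its limit satisfies (4.4) with $a=\widetilde a$. This
contradicts the choice of $\ve$.\done

\end{document}
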